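\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title[HOMFLY polynomial of positive braid links]{A short proof of Ito's theorem on the HOMFLY polynomial of positive braid links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito showed that the normalized HOMFLY polynomial of a positive braid link has non-negative coefficients, and that its top coefficients are governed by the Euler characteristic and the numbers of split and prime factors. We give a short proof of his theorem. Three of its formulas follow from the identity $P(v,v^{-1}-v)=1$ once the top terms are known. The rest is a skein induction on prime links, applied to a braid word with the least sum of indices. The argument also slightly improves Ito's upper bound.
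\end{abstract}

\maketitle

\section{Introduction}

A \emph{positive braid link} is the closure of a word in the Artin generators $\sigma_1,\ldots,\sigma_{n-1}$ in which no inverse occurs. The polynomial invariants of these links are strongly constrained, and Ito \cite{It} found constraints on the HOMFLY polynomial which refine the earlier ones on the Conway and Jones polynomials. The purpose of this note is to simplify his proof.

The HOMFLY polynomial $P_K(v,z)$ is determined by
\[ v^{-1}P_{K_+}-vP_{K_-}=zP_{K_0},\qquad P_{\sf Unknot}=1. \]
We use the following notation.
\begin{itemize}
\item $\#K$ is the number of components of $K$.
\item $\chi=\chi(K)$ is the largest Euler characteristic of a Seifert surface, connected or not.
\item $s=s(K)$ is the number of split factors.
\item $p=p(K)$ is the total number of prime summands of the split factors.
\item $m=m(K)=s-\chi$ and $d=d(K)=(\#K-\chi)/2$.
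\end{itemize}
Prime links are understood to be non-split and non-trivial, so an unlink has $p=0$.

\begin{definition}[\cite{It}]
The \emph{normalized HOMFLY polynomial} of $K$ is
\[ \widetilde P_K(\alpha,z)=(1-v^2)^{1-s}\,v^{\chi-1}z^{\#K-1}P_K(v,z),\qquad \alpha=-v^2. \]
For every link it lies in $\Z[\alpha^{\pm1},z^2]$, by the basic properties of $P_K$ in \cite{LM}. For $i,j\in\Z$, let $h_{i,j}=h_{i,j}(K)$ be its coefficient of $\alpha^iz^{2j}$.
\end{definition}

\begin{theorem}[Ito \cite{It}]
\label{thm:main}
Let $K$ be a positive braid link.
\begin{itemize}
\item[(i)] $\widetilde P_K$ lies in $\Z[\alpha,z^2]$ and has non-negative coefficients.
\item[(ii)] The coefficients satisfy the following.
\begin{itemize}
\item[(a)] $h_{i,j}=0$ if $i+j>d$.
\item[(b)] $h_{i,d-i}=\binom{p}{i}$.
\item[(c)] $h_{0,d-1}=m$.
\item[(d)] $h_{0,d-2}=\frac12(m-1)(m-2)+p-1$.
\item[(e)] $(m-2)p\le h_{1,d-2}\le (m-2)p+m$.
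\item[(f)] $h_{0,d-3}=\frac16(m-1)(m-2)(m-6)+h_{1,d-2}-2(p-1)$.
\end{itemize}
\end{itemize}
\end{theorem}

Part (i) goes back, in another form, to Franks and Williams \cite{FW}. We write $h(K)=h_{1,d-2}(K)$, and we obtain (e) from the following estimate.

\begin{proposition}
\label{prop:prime}
If $K$ is a prime positive braid link other than the Hopf link, then
\[ m-2\le h(K)\le 2m-4. \]
\end{proposition}

This improves the upper bound $2m-2$ which (e) gives for these links. The new bound is attained infinitely often (Remark \ref{rem:sharp}).

The only earlier proof of the whole of Theorem \ref{thm:main} that we know is the one in \cite{It}. It carries all seven assertions through a skein induction with eight cases, and it needs a normal form for square-free braids and a further rewriting argument to identify the worst case. Our proof is shorter for three reasons.
\begin{itemize}
\item The formulas (c), (d) and (f) need no induction. They hold for \emph{every} link with $\widetilde P_K\in\Z[\alpha,z^2]$ that satisfies (a) and (b), because $P_K(v,v^{-1}-v)=1$.
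\item The other assertions pass to connected sums and split unions, so we resolve only prime links. A single recursion then suffices, and only the upper bound in (e) has an exceptional case.
\item One extremal choice of braid word both produces a square $\sigma_i^2$ to resolve and identifies that exceptional case (Lemma \ref{lem:key}).
\end{itemize}
As in \cite{It}, we read $\chi$, $s$ and $p$ from a braid word by the theorems of Bennequin and Cromwell. No result of \cite{It} is used.

Several ideas come from earlier work. Induction by resolving a square is due to Van Buskirk \cite{vB}. Stoimenow \cite[Theorem 1]{St} found the counterpart of our recursion \eqref{eq:h} for the Jones polynomial, and the idea of compensating for a bad resolution by a later one. The three resolutions in \eqref{eq:three} are those of Ito's case (C). Cheng and Hedden \cite{CH} reduce to prime links in a similar induction for knot Floer homology. Words with the least sum of indices are used by Greene and Liechti \cite{GL} to study the signature.

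\section{Proof}

\subsection{Background on positive braid words}

All words are positive and, unless stated otherwise, are read cyclically. Let $\beta$ be a word of length $e$ on $n$ strands, with closure $K$, and let $n_j$ be the number of letters $\sigma_j$ in $\beta$. These letters cut $\beta$ into $n_j$ segments, which we call the \emph{$j$-gaps}. We say that $\sigma_j$ and $\sigma_{j+1}$ are \emph{interlaced} if $\sigma_{j+1}$ occurs in at least two $j$-gaps. Equivalently, $\sigma_j,\sigma_{j+1},\sigma_j,\sigma_{j+1}$ is a cyclic subsequence of $\beta$. We call $\beta$ a \emph{prime word} if $n\ge2$, every $n_j$ is at least $2$, and every two adjacent generators are interlaced.

\begin{theorem}[Cromwell \cite{Cr}; see also \cite{Oz}]
\label{thm:cromwell}
If every generator occurs in $\beta$, then $K$ is non-split. If every generator occurs at least twice and $K$ is composite, then some circle meets the closed braid diagram transversely in two points and has crossings on both sides.
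\end{theorem}

Bennequin's theorem \cite{Be} gives $\chi=n-e$, and by Theorem \ref{thm:cromwell} the number of generators that occur is $n-s$. Hence
\begin{equation}
\label{eq:m}
m=\sum_{n_j>0}(n_j-1).
\end{equation}
In particular a prime word has $m\ge1$, with equality only for $\sigma_1^2$, which gives the Hopf link.

We recall how Theorem \ref{thm:cromwell} determines $p$ (compare \cite[Section 2.1]{Ch}). A circle as in the theorem runs through two regions of the diagram that share two edges. Neither can be the innermost or the outermost region, so they correspond to a $j$-gap and a $(j+1)$-gap which overlap at both ends. Then every $\sigma_{j+1}$ lies in that $j$-gap. Thus \emph{the closure of a prime word is a prime link}.

Conversely, suppose that $\sigma_j$ and $\sigma_{j+1}$ are not interlaced. A rotation and commutations turn $\beta$ into a word in $\sigma_1,\ldots,\sigma_j$ followed by a word in $\sigma_{j+1},\ldots,\sigma_{n-1}$, which exhibits a connected sum. So we group the generators that occur into maximal runs $\sigma_a,\ldots,\sigma_b$ in which neighbours are interlaced. The letters of $\beta$ belonging to one run form a word on the strands $a,\ldots,b+1$, called a \emph{block}. The link $K$ is assembled by connected sums and split unions from unknots and the closures of the blocks, and each block is a single letter or a prime word. Since prime factorization of non-split links is unique \cite{Ha},
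\begin{equation}
\label{eq:p}
\text{the prime factors of $K$ are the closures of the blocks of length at least $2$.}
\end{equation}

The next lemma provides the crossing that we resolve. It is proved in Section \ref{sec:key}.

\begin{lemma}
\label{lem:key}
Every prime positive braid link is the closure of a prime word $\sigma_i^2w$ with the following property: if $i\ge2$ and $\sigma_{i-1},\sigma_i$ are not interlaced in $w$, then $i=2$ and $n_1=2$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:prime}}

Put $x=\alpha z^{-2}$ and $y=z^{-2}$, and consider the Laurent polynomial
\[ G_K(x,y)=z^{-2d}\widetilde P_K=(1-v^2)^{1-s}(vz)^{\chi-1}P_K=\sum_{i,j}h_{i,j}\,x^iy^{d-i-j}. \]
Recall that $P_{K\#L}=P_KP_L$ and $P_{K\sqcup L}=\frac{1-v^2}{vz}P_KP_L$. So if $K_1,\ldots,K_p$ are the prime factors of a positive braid link $K$, as given by \eqref{eq:p}, then
\begin{equation}
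\label{eq:product}
G_K=G_{K_1}\cdots G_{K_p},\qquad m(K)=m(K_1)+\cdots+m(K_p).
\end{equation}
The Hopf link has $P=vz+(v-v^3)z^{-1}$, and hence $G=1+x+y$.

Now let $\sigma_i^2w$ be any prime word with $m\ge2$, and let $K$, $K_0$, $K_-$ be the closures of $\sigma_i^2w$, $\sigma_iw$, $w$. The letter $\sigma_i$ occurs in $w$, because either it is interlaced with a neighbour or the whole word is $\sigma_1^{m+1}$. Replacing $\sigma_i^2$ by $\sigma_i$ does not affect interlacing. Therefore $K_0$ is prime with $m(K_0)=m-1$, and $K_-$ is non-split with $m(K_-)=m-2$. For non-split links $G=(vz)^{-m}P$, so the skein relation reads
\begin{equation}
\label{eq:skein}
G_K=G_{K_0}+y\,G_{K_-}.
\end{equation}

\medskip
\noindent\textbf{Step 1: Assertions (i), (a) and (b).}

Together they say that
\[ G_K\in\Z_{\ge0}[x,y]\qquad\text{and}\qquad G_K(x,0)=(1+x)^p. \]
We use induction on $m$. By \eqref{eq:product} we may assume that $K$ is prime. The Hopf link has both properties. Otherwise Lemma \ref{lem:key} lets us apply \eqref{eq:skein}, which gives $G_K\in\Z_{\ge0}[x,y]$ and $G_K(x,0)=G_{K_0}(x,0)=1+x$.

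\medskip
\noindent\textbf{Step 2: Assertions (c), (d) and (f).}

Set $z=v^{-1}-v$. The constant $1$ then satisfies the skein relation, so $P_K=1$ for every link; this identity is classical. In terms of $q=v^2$ we have $vz=1-q$, and therefore
\[ G_K=(1-q)^{-m},\qquad y=\frac{q}{(1-q)^2}=q+2q^2+3q^3+\cdots,\qquad x=-qy. \]
Write $c_k=h_{0,d-k}$ and $h=h(K)$. By Step 1,
\[ (1-q)^{-m}=1+c_1y+c_2y^2+c_3y^3+px+hxy+O(q^4). \]
The coefficients of $q$, $q^2$ and $q^3$ give
\[ m=c_1,\qquad \binom{m+1}{2}=2c_1+c_2-p,\qquad \binom{m+2}{3}=3c_1+4c_2+c_3-2p-h. \]
Solving these equations in turn, we get
\[ c_1=m,\qquad c_2=\frac{m^2-3m}{2}+p,\qquad c_3=\frac{m^3-9m^2+20m}{6}+h-2p, \]
which are (c), (d) and (f).

\medskip
\noindent\textbf{Step 3: Proposition \ref{prop:prime} and assertion (e).}

By (b) and (c), the coefficient of $xy$ in \eqref{eq:product} is
\[ h(K)=\sum_{r=1}^p\bigl(h(K_r)+m-m(K_r)\bigr)=(m-2)p+\sum_{r=1}^p\bigl(h(K_r)-m(K_r)+2\bigr). \]
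Thus (e) holds if the $r$-th term of the last sum lies between $0$ and $m(K_r)$. For a Hopf link this term is $1$, so it remains to prove Proposition \ref{prop:prime}.

Let $K$ be prime with $m\ge2$. The coefficient of $xy$ in \eqref{eq:skein} is
\begin{equation}
\label{eq:h}
h(K)=h(K_0)+p(K_-).
\end{equation}
We apply this to the word $\sigma_i^2w$ of Lemma \ref{lem:key} and use induction on $m$. If $m=2$, then $K_0$ is the Hopf link and $p(K_-)=0$, so $h(K)=0$ as required.

Let $m\ge3$. Then $p(K_-)\ge1$, since $m(K_-)>0$. Also $p(K_-)\le3$ by \eqref{eq:p}, since only the pairs $\sigma_{i-1},\sigma_i$ and $\sigma_i,\sigma_{i+1}$ can fail to be interlaced in $w$. So \eqref{eq:h} gives the lower bound, and it gives the upper bound unless $p(K_-)=3$.

Suppose that $p(K_-)=3$. Then neither pair is interlaced in $w$, and the middle block is $\sigma_i^a$ with $a\ge2$. By Lemma \ref{lem:key}, $i=2$ and $n_1=2$. Both pairs are interlaced in $\sigma_2^2w$. Hence, in the linear word $w$, each of $\sigma_1$ and $\sigma_3$ occurs before the first $\sigma_2$ and after the last, but not in between. After commutations,
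\[ w=\sigma_1B\,\sigma_2^a\,C\sigma_1, \]
where $B$ and $C$ are words in $\sigma_3,\ldots,\sigma_{n-1}$, both containing $\sigma_3$, and $BC$ is a single block.

Let $L_{b,c}$ be the closure of $\sigma_2^bB\sigma_2^cC$ on the strands $2,\ldots,n$. This word is prime when $b,c\ge1$. By \eqref{eq:p} we have $p(L_{0,a})=2$, and $p(L_{1,c})=1$ for all $c\ge0$. The braid $\sigma_2w$ is conjugate to
\[ \sigma_1\sigma_2\sigma_1B\sigma_2^aC=\sigma_2\sigma_1\sigma_2B\sigma_2^aC, \]
so destabilizing at the single $\sigma_1$ shows that $K_0=L_{2,a}$. Three applications of \eqref{eq:h} now give
\begin{equation}
\label{eq:three}
h(K)=h(L_{2,a})+3=h(L_{1,a})+2+3=h(L_{1,a-1})+1+2+3.
\end{equation}
The link $L_{1,a-1}$ is prime, and $m(L_{1,a-1})=m-3$. This number is at least $2$ by \eqref{eq:m}, as $\sigma_2$ and $\sigma_3$ both occur at least twice. By induction,
\[ h(K)\le 2(m-3)-4+6=2m-4. \]
This proves Proposition \ref{prop:prime} and Theorem \ref{thm:main}. \qed

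\begin{remark}
\label{rem:sharp}
Let $J_k$ be the closure of $(\sigma_1\sigma_2^2\cdots\sigma_k^2\sigma_{k+1})^2$, a variant of a family considered in \cite{St}. Then $J_1$ is the trefoil, $m(J_k)=3k-1$, and \eqref{eq:three} gives $h(J_k)=h(J_{k-1})+6$. So $h(J_k)=2m(J_k)-4$ for all $k\ge1$.
\end{remark}

\subsection{Proof of Lemma \ref{lem:key}}
\label{sec:key}

The \emph{weight} of a word is the sum of the indices of its letters. Among all words whose closure is the given prime link, on any number of strands, choose $\beta$ of least weight. By \eqref{eq:p}, one block of $\beta$ already represents the link. So $\beta$ is that block, and it is a prime word.

Let $i$ be the least index such that some $i$-gap contains no $\sigma_{i+1}$; the index $n-1$ has this property. This gap cannot contain two letters $\sigma_{i-1}$, for then it would contain an $(i-1)$-gap without $\sigma_i$. Nor can it contain exactly one. Indeed, its other letters commute with $\sigma_i$, so the relation
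\[ \sigma_iU\sigma_{i-1}V\sigma_i=U\sigma_{i-1}\sigma_i\sigma_{i-1}V \]
would lower the weight. Hence every letter of the gap commutes with $\sigma_i$, and $\beta=\sigma_i^2w$ after a rotation and commutations. These moves preserve the cyclic order of the letters $\sigma_j,\sigma_{j+1}$ for each $j$. So for $j<i$ every $j$-gap still contains $\sigma_{j+1}$, and consequently
\[ 2\le n_1\le n_2\le\cdots\le n_i. \]

Suppose that $i\ge2$ and that $\sigma_{i-1},\sigma_i$ are not interlaced in $w$. The letters $\sigma_i$ of $w$ lie in one $(i-1)$-gap, so those of $\beta$ lie in at most two. But every $(i-1)$-gap of $\beta$ contains $\sigma_i$. Thus $n_{i-1}=2$, and so $n_1=\cdots=n_{i-1}=2$.

If $i\ge3$, then $n_1=n_2=2$, and up to rotation
\[ \beta=\sigma_1U\sigma_2V\sigma_1W=U\sigma_2\sigma_1\sigma_2VW, \]
where $U$ and $V$ contain neither $\sigma_1$ nor $\sigma_2$, and $W$ contains no $\sigma_1$. Destabilizing leaves the word $U\sigma_2^2VW$ on the strands $2,\ldots,n$, which has the same weight as $\beta$. Lowering all its indices by one contradicts the choice of $\beta$. Hence $i=2$ and $n_1=2$. \qed

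\end{document}
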